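\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\link}{lk}
\DeclareMathOperator{\id}{id}

\newcommand{\ho}{\hat{1}}
\newcommand{\SSSS}{{\mathfrak S}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\Pistar}{\Pi^{*}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vd}{\vec{d}}
\newcommand{\Sp}[1]{S^{B^{*}(#1\,)}}

\begin{document}

\title{A Chain Isomorphism for Filters in the Partition Lattice}
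\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a simplicial complex $\Delta$ of compositions of $n$, Ehrenborg and
Hedmark form a complex $Q^{*}_{\Delta}$ of ordered set partitions and a poset
$\Pistar_{\Delta}$ of set partitions, and express their homology through the
links of $\Delta$ and Specht modules of border strips. We give a short proof of
their formula for $Q^{*}_{\Delta}$ by writing down an
$\SSSS_{n-1}$-equivariant isomorphism of chain complexes. The argument uses only
linear algebra. We also show that the formula for $\Pistar_{\Delta}$ is false for
some $\Delta$, and we prove it under the hypothesis that the original argument
tacitly uses. This covers all the examples of Ehrenborg and Hedmark and every
$\SSSS_{n-1}$-stable filter in the partition lattice.
\end{abstract}

\maketitle

\section{Introduction}
\label{section_introduction}

The study of set partitions with restricted block sizes goes back to
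Sylvester~\cite{Sylvester}, who found the tangent numbers in the M\"obius
function of the poset of partitions into even blocks. Stanley~\cite{Stanley}
treated blocks of size divisible by $d$, where the M\"obius function counts, up
to sign, permutations with a prescribed descent set. Calderbank, Hanlon and
Robinson~\cite{CHR} lifted this count to a border strip representation of
$\SSSS_{n-1}$, and Wachs~\cite{Wachs} gave a shelling and an explicit basis for
the homology. Ehrenborg and Jung~\cite{EJ} then replaced the composition
$(d,\ldots,d)$ by an arbitrary one. Their method is to compute with ordered set
partitions and afterwards to forget the order of the blocks.

Ehrenborg and Hedmark~\cite{EH} passed from one composition to a simplicial
complex $\Delta$ of compositions. Their main result expresses the $i$th reduced
homology group of the complex $Q^{*}_{\Delta}$ of ordered set partitions
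\cite[Theorem~6.4]{EH}, and of the poset $\Pistar_{\Delta}-\{\ho\}$ of set
partitions \cite[Theorem~11.6]{EH}, as the $\SSSS_{n-1}$-module
\begin{equation}
\label{equation_formula}
\bigoplus_{\vc\in\Delta}
\rH_{i-|\vc\,|+1}(\link_{\vc}(\Delta))\otimes\Sp{\vc}.
\end{equation}
They give two proofs for $Q^{*}_{\Delta}$. One is an induction with
Mayer--Vietoris sequences, and the other applies an equivariant fiber theorem of
Bj\"orner, Wachs and Welker~\cite{BWW}. Both take as input the theorem of
Ehrenborg and Jung, which rests on a shelling and a construction of cycles.

In this paper we show that the formula already holds for the chain complexes.
The isomorphism $\psi$ sends an ordered set partition to the list of all its
coarsenings, each projected onto its Specht module. It is an equivariant chain
map by inspection, it is onto by triangularity, and it is one-to-one by counting
permutations; see Theorem~\ref{theorem_chain}. We need no induction on $\Delta$,
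no exact sequence, no shelling and no fiber theorem for this. The homology
computation of Ehrenborg and Jung becomes a special case.

The closest other work concerns reflection groups. Solomon~\cite{Solomon}
decomposed the group algebra of a finite Coxeter group according to descent sets,
and Davis~\cite{Davis} decomposed in the same way the homology of a space on
which such a group acts by reflections. The complex $Q^{*}_{\Delta}$ is a space
of this kind. Davis, Dymara, Januszkiewicz and Okun obtained the module
structure by a filtration in~\cite[Section~4]{DDJO_II}, and from a generalization
of Solomon's theorem in~\cite{DDJO_weighted}. These results give a third route to
the formula for $Q^{*}_{\Delta}$, once their modules are identified with Specht
modules. The two facts on polytabloids that we use,
Lemmas~\ref{lemma_count} and~\ref{lemma_cancel}, are classical and belong to this
circle of ideas; compare \cite[Section~3]{DDJO_II} and \cite[Section~6]{EJ}. Our
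simplification is the map $\psi$, which goes from the chains to the direct sum
and makes both the filtration and the decomposition theorem unnecessary.

For the passage to set partitions we follow the cone argument of~\cite{EJ}, as
does~\cite{EH}. Here a correction is needed. The argument requires a property of
$\Delta$, which we call admissibility, and without it
\cite[Theorem~11.6]{EH} fails already for $n=4$; see
Example~\ref{example_counter}. Thus we prove the formula for $Q^{*}_{\Delta}$ for
all $\Delta$ (Theorem~\ref{theorem_main}), and the formula for
$\Pistar_{\Delta}$ for all admissible $\Delta$ (Theorem~\ref{theorem_partition}).
The latter determines the homology of every $\SSSS_{n-1}$-stable filter in the
partition lattice, and it applies to all the examples in~\cite{EH}. Our
statement numbers and comments on~\cite{EH} refer to the arXiv version.

We close with some questions.

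\section{Compositions and ordered set partitions}
\label{section_compositions}

Throughout, $n\geq 2$ and $\SSSS_{n-1}$ is the stabilizer of $n$ in $\SSSS_{n}$.
Vector spaces and homology groups are over $\mathbb{C}$.

A composition $\vc=(c_{1},\ldots,c_{k})$ of $n$ has $|\vc\,|=k$ parts and is
determined by its set of \emph{cuts}
$$ I(\vc\,)=\{c_{1},\,c_{1}+c_{2},\,\ldots,\,c_{1}+\cdots+c_{k-1}\}
\subseteq[n-1]. $$
Write $\vc\leq^{*}\vd$ if $I(\vc\,)\subseteq I(\vd\,)$, that is, if $\vc$ arises
from $\vd$ by adding adjacent parts. A \emph{complex of compositions} is a
non-empty set $\Delta$ of compositions of $n$ which is closed under adding
adjacent parts. In the language of~\cite{EH}, it is a filter in $\Comp(n)$. We
identify $\Delta$ with the simplicial complex $\{I(\vc\,):\vc\in\Delta\}$. The
face $\vc$ then has dimension $|\vc\,|-2$, and $(n)$ is the empty face.

Let $Q^{*}_{n}$ be the set of ordered set partitions
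$\sigma=(C_{1},\ldots,C_{k})$ of $[n]$ with $n\in C_{k}$. The \emph{type} of
$\sigma$ is the composition $(|C_{1}|,\ldots,|C_{k}|)$. The group $\SSSS_{n-1}$
acts on $Q^{*}_{n}$ by relabeling, and its orbits are the sets of elements of a
given type. Let $M^{\vd}$ be the permutation module whose basis is the orbit of
type $\vd$.

For $\alpha\in\SSSS_{n-1}$, let $\sigma(\alpha,\vd\,)$ be the ordered set
partition obtained by cutting the word $\alpha(1)\alpha(2)\cdots\alpha(n)$ after
each position in $I(\vd\,)$. If $\sigma$ has type $\vd$ and $\vc\leq^{*}\vd$,
there is exactly one way to merge adjacent blocks of $\sigma$ so as to reach type
$\vc$. We call the result the \emph{coarsening} $\sigma|_{\vc}$. Coarsening
extends to an equivariant linear map $M^{\vd}\longrightarrow M^{\vc}$, and for
$\vb\leq^{*}\vc\leq^{*}\vd$ we have
\begin{equation}
\label{equation_coarsen}
\sigma(\alpha,\vd\,)|_{\vc}=\sigma(\alpha,\vc\,)
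\qquad\text{and}\qquad
(\sigma|_{\vc})|_{\vb}=\sigma|_{\vb}.
\end{equation}

Let $\Des(\alpha)$ be the composition whose cuts are the positions $j$ with
$\alpha(j)>\alpha(j+1)$, and let $\beta^{*}_{n}(\vc\,)$ count the
$\alpha\in\SSSS_{n-1}$ with $\Des(\alpha)=\vc$. Let $\perm(\sigma)$ be the word
that lists the blocks of $\sigma$ in order, each written increasingly. It is the
lexicographically smallest $\alpha$ with $\sigma=\sigma(\alpha,\type(\sigma))$.
The map $\perm$ is a bijection from the basis of $M^{\vd}$ to
$\{\alpha\in\SSSS_{n-1}:\Des(\alpha)\leq^{*}\vd\,\}$. Hence
\begin{equation}
\label{equation_count}
\dim M^{\vd}=\sum_{\vc\,\leq^{*}\vd}\beta^{*}_{n}(\vc\,).
\end{equation}

\section{Topological considerations}
\label{section_topology}

Fix a complex of compositions $\Delta$ and set
$$ Q^{*}_{\Delta}=\{\sigma\in Q^{*}_{n} : \type(\sigma)\in\Delta\}. $$
This is a simplicial complex: the element $(C_{1},\ldots,C_{k})$ is the simplex
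with the $k-1$ vertices
$(C_{1}\cup\cdots\cup C_{j},\,C_{j+1}\cup\cdots\cup C_{k})$, and its faces are
its coarsenings. The empty face is $\ho=([n])$.

Let $\partial_{j}\vd$ be the result of adding the $j$th and $(j+1)$st parts of
$\vd$. The augmented chain complex $C(\Delta)$ has basis $\Delta$, and the
augmented chain complex of $Q^{*}_{\Delta}$ is
$C(Q^{*}_{\Delta})=\bigoplus_{\vd\in\Delta}M^{\vd}$. In both, type $\vd$ lies in
degree $|\vd\,|-2$. The boundary maps are
$$ \partial\vd=\sum_{j=1}^{|\vd\,|-1}(-1)^{j-1}\,\partial_{j}\vd
\qquad\text{and}\qquad
\partial v=\sum_{j=1}^{|\vd\,|-1}(-1)^{j-1}\,v|_{\partial_{j}\vd}
\quad\text{for } v\in M^{\vd}. $$

For $\vc\in\Delta$, the link $\link_{\vc}(\Delta)$ is the simplicial complex
whose faces are the sets $I(\vd\,)-I(\vc\,)$ with $\vc\leq^{*}\vd\in\Delta$. Let
$L^{\vc}$ be the quotient of $C(\Delta)$ by the subcomplex spanned by the faces
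not containing $\vc$. It has basis $\{\vd\in\Delta:\vc\leq^{*}\vd\,\}$, and its
boundary map keeps the terms $\partial_{j}\vd$ with $\vc\leq^{*}\partial_{j}\vd$.
Reorient each basis element by listing the cuts of $\vc$ last. This identifies
$L^{\vc}$ with the augmented chain complex of the link, with degrees raised by
$|\vc\,|-1$. Therefore
\begin{equation}
\label{equation_link}
H_{i}(L^{\vc})\cong\rH_{i-|\vc\,|+1}(\link_{\vc}(\Delta)).
\end{equation}
The group $\SSSS_{n-1}$ acts trivially on $\Delta$ and on $L^{\vc}$.

\section{Border strips and Specht modules}
\label{section_Specht}

Let $\vc=(c_{1},\ldots,c_{k})$ be a composition of $n$ with $c_{k}\geq 2$. The
border strip $B^{*}(\vc\,)$ has rows of lengths $c_{1},\ldots,c_{k-1},c_{k}-1$.
Number its boxes $1,\ldots,n-1$ from southwest to northeast. Boxes $j$ and $j+1$
share a column when $j\in I(\vc\,)$, and share a row otherwise. So the column
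stabilizer $\SSSS^{C}_{\vc}\subseteq\SSSS_{n-1}$ is generated by the
transpositions $s_{j}=(j,j+1)$ with $j\in I(\vc\,)$.

A filling of the strip is a permutation $\alpha\in\SSSS_{n-1}$. We identify its
tabloid with $\sigma(\alpha,\vc\,)$ by adjoining $n$ to the last row. For any
composition $\vd$ of $n$, define
$$ e_{\vc}(\alpha,\vd\,)
=\sum_{\gamma\in\SSSS^{C}_{\vc}}(-1)^{\gamma}\,\sigma(\alpha\gamma,\vd\,)
\;\in\; M^{\vd}. $$
The elements $e_{\vc}(\alpha,\vc\,)$ are the polytabloids, and their span is the
\emph{Specht module} $\Sp{\vc}$, a submodule of $M^{\vc}$. When $c_{k}=1$ we set
$\Sp{\vc}=0$, as in~\cite{EH}.

\begin{lemma}
\label{lemma_count}
For every composition $\vc$ of $n$ we have
$\dim\Sp{\vc}\geq\beta^{*}_{n}(\vc\,)$.
\end{lemma}

\begin{proof}
If $c_{k}=1$ then both sides vanish, since $n-1$ is not a descent of any
$\alpha\in\SSSS_{n-1}$. Otherwise, suppose $\Des(\alpha)=\vc$. The word $\alpha$
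decreases on each column, so in lexicographic order
$\perm(\sigma(\alpha\gamma,\vc\,))\leq\alpha\gamma<\alpha$ for every
$\gamma\neq\id$ in $\SSSS^{C}_{\vc}$. Also $\perm(\sigma(\alpha,\vc\,))=\alpha$.
Thus these polytabloids $e_{\vc}(\alpha,\vc\,)$ have distinct leading terms
$\sigma(\alpha,\vc\,)$, and so are linearly independent.
\end{proof}

\begin{lemma}
\label{lemma_cancel}
We have $e_{\vc}(\alpha,\vb\,)=0$ unless $\vc\leq^{*}\vb$.
\end{lemma}

\begin{proof}
Suppose that $j\in I(\vc\,)-I(\vb\,)$. Then $s_{j}\in\SSSS^{C}_{\vc}$ and
$\sigma(\alpha\gamma s_{j},\vb\,)=\sigma(\alpha\gamma,\vb\,)$, so the terms
indexed by $\gamma$ and $\gamma s_{j}$ cancel.
\end{proof}

\section{The main theorem}
\label{section_main}

Declare the basis of $M^{\vc}$ to be orthonormal, and let
$p_{\vc}:M^{\vc}\longrightarrow\Sp{\vc}$ be the orthogonal projection. It is
equivariant, because $\SSSS_{n-1}$ acts unitarily and preserves $\Sp{\vc}$.

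\begin{definition}
Give $\bigoplus_{\vc\in\Delta}L^{\vc}\otimes\Sp{\vc}$ the boundary map
$\partial\otimes\id$, and define
$$ \psi:C(Q^{*}_{\Delta})\longrightarrow
\bigoplus_{\vc\in\Delta}L^{\vc}\otimes\Sp{\vc}
\qquad\text{by}\qquad
\psi(v)=\sum_{\vc\,\leq^{*}\vd}\vd\otimes p_{\vc}(v|_{\vc})
\quad\text{for } v\in M^{\vd}. $$
Here the term indexed by $\vc$ lies in the summand indexed by $\vc$.
\end{definition}

\begin{theorem}
\label{theorem_chain}
For every complex of compositions $\Delta$, the map $\psi$ is an
$\SSSS_{n-1}$-equivariant isomorphism of chain complexes.
\end{theorem}

\begin{proof}
The map preserves degrees, and it is equivariant since coarsening and the
projections are. Let $v\in M^{\vd}$. If $\vc\leq^{*}\vd$ then,
by~\eqref{equation_coarsen}, the $\vc$-components of $\psi(\partial v)$ and of
$(\partial\otimes\id)\psi(v)$ are both equal to
$$ \sum_{j\,:\,\vc\,\leq^{*}\partial_{j}\vd}
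(-1)^{j-1}\,\partial_{j}\vd\otimes p_{\vc}(v|_{\vc}). $$
For all other $\vc$ both components are zero. Hence $\psi$ is a chain map.

As a linear map, $\psi$ is the direct sum over $\vd\in\Delta$ of the maps
$$ \psi_{\vd}:M^{\vd}\longrightarrow\bigoplus_{\vc\,\leq^{*}\vd}\Sp{\vc},
\qquad
v\longmapsto\bigl(p_{\vc}(v|_{\vc})\bigr)_{\vc\,\leq^{*}\vd}\,. $$
Take a polytabloid $e_{\vc}(\alpha,\vc\,)$ with $\vc\leq^{*}\vd$, and put
$v=e_{\vc}(\alpha,\vd\,)$. Then $v|_{\vb}=e_{\vc}(\alpha,\vb\,)$ for all
$\vb\leq^{*}\vd$. By Lemma~\ref{lemma_cancel},
$$ \psi_{\vd}(v)=e_{\vc}(\alpha,\vc\,)
+\bigl(\text{terms in the summands }\Sp{\vb}\text{ with }\vc<^{*}\vb\,\bigr). $$
By downward induction on $|\vc\,|$, the image of $\psi_{\vd}$ contains every
summand $\Sp{\vc}$. So $\psi_{\vd}$ is onto. By Lemma~\ref{lemma_count} and
equation~\eqref{equation_count}, its target has dimension at least
$\dim M^{\vd}$. So $\psi_{\vd}$ is bijective.
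\end{proof}

Taking homology and using~\eqref{equation_link}, we obtain
\cite[Theorem~6.4]{EH}.

\begin{theorem}[Ehrenborg--Hedmark]
\label{theorem_main}
For every complex $\Delta$ of compositions of $n$ and every $i$, the map $\psi$
induces an isomorphism
$$ \rH_{i}(Q^{*}_{\Delta})\cong_{\SSSS_{n-1}}
\bigoplus_{\vc\in\Delta}
\rH_{i-|\vc\,|+1}(\link_{\vc}(\Delta))\otimes\Sp{\vc}. $$
\end{theorem}

\begin{remark}
An explicit map $\phi$ in the opposite direction is proposed in
\cite[Theorem~8.2]{EH}. It reads the rows of a tabloid in increasing order, and
this does not commute with relabeling. For $\Delta=\{(3),(1,2),(2,1)\}$ the
complex $Q^{*}_{\Delta}$ is three points, and $\phi$ sends a generator of the
trivial module indexed by $\vc=(3)$ to the non-invariant class
$(\{1\},\{2,3\})-(\{1,2\},\{3\})$. The map $\psi$ supplies the explicit
equivariant isomorphism in its place.
\end{remark}

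\section{Filters in the set partition lattice}
\label{section_filters}

Let $\Pi_{n}$ be the lattice of set partitions of $[n]$, where merging blocks
moves upward, and order $Q^{*}_{n}$ likewise by merging adjacent blocks. The
\emph{forgetful map} $f(C_{1},\ldots,C_{k})=\{C_{1},\ldots,C_{k}\}$ from
$Q^{*}_{n}$ onto $\Pi_{n}$ is order preserving and equivariant. Let
$\Pistar_{\Delta}$ be the subposet $f(Q^{*}_{\Delta})$ of $\Pi_{n}$. We write
$\triangle(P)$ for the order complex of a poset $P$.

The one result that we quote is Quillen's fiber lemma
\cite[Proposition~1.6]{Quillen}: an order preserving map $g:Q\longrightarrow P$
of finite posets induces a homotopy equivalence of order complexes, provided that
$\triangle(g^{-1}(P_{\geq x}))$ is contractible for every $x\in P$.

Let $\pi\in\Pi_{n}$ and let $B$ be the block of $\pi$ containing $n$. If
$\sigma=(C_{1},\ldots,C_{k})\in Q^{*}_{n}$ satisfies $f(\sigma)\geq\pi$, then
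$B\subseteq C_{k}$. Put $\sigma^{\pi}=\sigma$ if $B=C_{k}$, and otherwise put
$$ \sigma^{\pi}=(C_{1},\ldots,C_{k-1},\,C_{k}-B,\,B). $$
In either case $f(\sigma^{\pi})\geq\pi$.

\begin{definition}
The complex $\Delta$ is \emph{admissible} if $\sigma^{\pi}\in Q^{*}_{\Delta}$
whenever $\pi\in\Pistar_{\Delta}$, $\sigma\in Q^{*}_{\Delta}$ and
$f(\sigma)\geq\pi$.
\end{definition}

This is exactly the property asserted for all $\Delta$ in the proof of
\cite[Proposition~11.5]{EH}. The cone in the next proof is that of Ehrenborg and
Jung~\cite[Section~5]{EJ}.

\begin{theorem}
\label{theorem_partition}
If $\Delta$ is admissible then, for every $i$,
$$ \rH_{i}(\triangle(\Pistar_{\Delta}-\{\ho\}))\cong_{\SSSS_{n-1}}
\bigoplus_{\vc\in\Delta}
\rH_{i-|\vc\,|+1}(\link_{\vc}(\Delta))\otimes\Sp{\vc}. $$
\end{theorem}

\begin{proof}
Let $P=\Pistar_{\Delta}-\{\ho\}$, and let $\pi\in P$ have $n$ in the block $B$.
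The set $\Omega=\{\sigma\in Q^{*}_{\Delta}:f(\sigma)\geq\pi\}$ is a subcomplex of
$Q^{*}_{\Delta}$. For $\sigma\in\Omega$, the simplex $\sigma^{\pi}$ is spanned by
$\sigma$ and the vertex $([n]-B,B)$, and it lies in $\Omega$ by admissibility.
Thus $\Omega$ is a cone. Its barycentric subdivision is the order complex of the
preimage of $P_{\geq\pi}$ under $f:Q^{*}_{\Delta}-\{\ho\}\longrightarrow P$.

By Quillen's lemma, $f$ induces an isomorphism in reduced homology, and this
isomorphism is equivariant because $f$ is. Finally,
$\triangle(Q^{*}_{\Delta}-\{\ho\})$ is the barycentric subdivision of
$Q^{*}_{\Delta}$, so Theorem~\ref{theorem_main} applies.
\end{proof}

\begin{proposition}
\label{proposition_admissible}
The complex $\Delta$ is admissible in each of the following cases.
\begin{itemize}
\item[(i)] $\Delta$ is closed under permuting all parts except the last.
\item[(ii)] $\Delta=\{\vc:\vc\leq^{*}\vd,\ |\vc\,|\leq r\}$ for some $\vd$ and
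$r\geq 1$, that is, $\Delta$ is a simplex or a skeleton of a simplex.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\sigma,\tau\in Q^{*}_{\Delta}$ with $f(\sigma)\geq\pi=f(\tau)$. Each block
of $\sigma^{\pi}$ is a union of blocks of $\tau$, and the two have the same last
block $B$. In case~(i) we may therefore permute the other blocks of $\tau$ so
that $\sigma^{\pi}$ becomes one of its faces, without leaving $Q^{*}_{\Delta}$.
In case~(ii), each cut of $\type(\sigma^{\pi})$ is a cut of $\type(\sigma)$ or is
the last cut $n-|B|$ of $\type(\tau)$, so it lies in $I(\vd\,)$. Moreover,
$\sigma^{\pi}$ has no more blocks than $\tau$.
\end{proof}

\begin{corollary}
\label{corollary_filter}
Let $F$ be a non-empty filter in $\Pi_{n}$ which is stable under $\SSSS_{n-1}$,
and let
$$ \Delta=\{\type(\sigma):\sigma\in Q^{*}_{n},\ f(\sigma)\in F\}. $$
Then $\Delta$ is an admissible complex and $\Pistar_{\Delta}=F$. Hence
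$\rH_{i}(\triangle(F-\{\ho\}))$ is the module~\eqref{equation_formula}.
\end{corollary}

\begin{proof}
Since $F$ is a filter, $\Delta$ is closed under adding adjacent parts. It
satisfies~(i) because $f$ ignores the order of the blocks. Since $F$ is stable
and $\SSSS_{n-1}$ is transitive on each type, we have
$Q^{*}_{\Delta}=f^{-1}(F)$.
\end{proof}

In particular, whenever $\Pistar_{\Delta}$ is a filter, its homology is given
by~\eqref{equation_formula} once $\Delta$ has been closed under permuting all
parts except the last. This closure leaves $\Pistar_{\Delta}$ unchanged.

\section{Examples}
\label{section_examples}

\begin{example}
Let $\Delta$ be the simplex generated by $\vd$. The link of each face other than
$\vd$ is a non-empty simplex, and so is acyclic. By
Theorem~\ref{theorem_partition}, the reduced homology of
$\triangle(\Pistar_{\Delta}-\{\ho\})$ is the single module $\Sp{\vd}$, in degree
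$|\vd\,|-2$. This is the homology computed by Ehrenborg and Jung. The choice
$\vd=(d,\ldots,d)$ gives the $d$-divisible partition lattice.
\end{example}

\begin{example}
The complexes in \cite[Sections~15--17]{EH} are of three kinds. The first are
simplices and their skeleta, including their boundaries. These fall under
Proposition~\ref{proposition_admissible}(ii). The second are generated by all
orderings of a knapsack partition followed by a fixed last part. The third
consist of all compositions with parts in a given semigroup. The last two kinds
fall under Proposition~\ref{proposition_admissible}(i). Thus
Theorem~\ref{theorem_partition} applies to all of them.
\end{example}

Our last example shows that Theorem~\ref{theorem_partition} is false without a
hypothesis on $\Delta$, even when $\Pistar_{\Delta}$ is a filter.

\begin{example}
\label{example_counter}
Let $n=4$ and
$$ \Delta=\{(1,2,1),\ (1,3),\ (3,1),\ (2,2),\ (4)\}. $$
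This complex is the edge $\{1,3\}$ together with the isolated vertex $\{2\}$.
Hence for $i=0$ the term $\vc=(4)$ of~\eqref{equation_formula} is
$\rH_{0}(\Delta)\neq 0$.

The poset $\Pistar_{\Delta}-\{\ho\}$ consists of the three partitions $x|yz|4$,
where $\{x,y,z\}=\{1,2,3\}$, and all seven partitions with two blocks. The
partition $x|yz|4$ lies below $123|4$, $x|yz4$ and $yz|x4$. Each two-block
partition other than $123|4$ occurs in this list for exactly one $x$. So the
order complex is a tree on ten vertices, and all its reduced homology vanishes.

Admissibility fails for $\pi=1|23|4$ and $\sigma=(\{2,3\},\{1,4\})$, since
$\sigma^{\pi}$ has type $(2,1,1)\notin\Delta$. Adjoining $(2,1,1)$ to $\Delta$
gives the complex of Corollary~\ref{corollary_filter}. It has the same poset
$\Pistar_{\Delta}$, and for it the module~\eqref{equation_formula} is zero.
\end{example}

\section{Concluding remarks}

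If the group action is ignored, the proof of Theorem~\ref{theorem_chain} works
over the integers. The polytabloids in the proof of Lemma~\ref{lemma_count} have
leading coefficient $1$, so they span a direct summand of the integral
permutation module. Use this summand in place of $\Sp{\vc}$, and any projection
onto it in place of $p_{\vc}$. Then $\psi_{\vd}$ is a surjection between free
abelian groups of equal rank, and we recover the case of Davis's
formula~\cite{Davis}
$$ \rH_{i}(Q^{*}_{\Delta};\mathbb{Z})\cong\bigoplus_{\vc\in\Delta}
\rH_{i-|\vc\,|+1}(\link_{\vc}(\Delta);\mathbb{Z})^{\oplus\beta^{*}_{n}(\vc\,)}. $$

What is the homology of $\Pistar_{\Delta}-\{\ho\}$ when $\Delta$ is not
admissible and $\Pistar_{\Delta}$ is not a filter? Our results do not address
this case.

When the filter $F$ of Corollary~\ref{corollary_filter} is stable under all of
$\SSSS_{n}$, Ehrenborg and Hedmark ask for the action of the larger group. Can
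this action be described on the target of $\psi$?

\end{document}
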